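\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Boundary Estimates for Stokes Systems in Homogenization Theory: Lipschitz and Convex Domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study uniform bounds for the velocity gradient and the pressure in periodic homogenization of Stokes systems, which Gu and Xu proved in $C^{1,\tau}$ domains. In any Lipschitz domain, the scale-invariant form of these bounds holds if and only if it holds for the homogenized and the frozen coefficients. Convexity of the domain suffices for all coefficients exactly when $d=2$. For symmetric coefficients, the bounds hold in all convex $C^1$ domains exactly when $d\le3$. For symmetric coefficients and $d=3$, arbitrary edges and blunt vertices are also allowed. For nearly isotropic coefficients every convex domain is allowed, in every dimension.
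\end{abstract}

\section{Introduction and main results}

Gu and Xu \cite{GX} showed that the velocity gradient and the pressure of a Stokes system with oscillating periodic coefficients are bounded in a $C^{1,\tau}$ domain, uniformly in the period. Their iteration uses $C^{1,\eta}$ regularity of the homogenized system, which is not available in a general convex domain. We reduce their estimate, in every Lipschitz domain, to a question about constant coefficients, and then study that question in convex domains.

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, and consider
\[
(\mathrm D_\e)\qquad
-\dv\big(A(x/\e)\nabla u_\e\big)+\nabla p_\e=F,\quad \dv u_\e=h\ \text{ in }\Omega,\qquad u_\e=g\ \text{ on }\partial\Omega .
\]
A \emph{tensor} is a linear map $B$ of $\R^{d\times d}$ into itself. It is \emph{symmetric} if $B=B^*$, and \emph{isotropic} if $BX=c_1X+c_2X^T+c_3(\operatorname{tr}X)I$. Let $\mathcal E_\mu$ be the set of tensors with $BX:X\ge\mu|X|^2$ and $|BX|\le\mu^{-1}|X|$. Fix a concave increasing modulus $\omega$ with $\int_0^1\omega(t)\,dt/t<\infty$. We assume
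\begin{equation}\label{A1}
A(y)\in\mathcal E_\mu,\qquad A(y+z)=A(y)\quad(y\in\R^d,\ z\in\mathbb Z^d),
\end{equation}
\begin{equation}\label{A2}
|A(x)-A(y)|\le\omega(|x-y|),
\end{equation}
and write $\widehat A$ for the homogenized tensor. For some $q>d$, the data satisfy
\begin{equation}\label{data}
\N:=\|F\|_{L^q(\Omega)}+\|h\|_{C^{0,\omega}(\overline\Omega)}+\|\nabla g\|_{C^{0,\omega}(\overline\Omega)}<\infty,\qquad \dv g=h\ \text{ on }\partial\Omega .
\end{equation}

Cover $\partial\Omega$ by finitely many charts in which $\Omega=\{x_d>\psi(x')\}$, where $\psi:\R^{d-1}\to\R$ is $M$-Lipschitz. We call $\Omega$ \emph{Dini-convex} if each $\psi$ is the sum of a convex function and a $C^{1,\omega}$ function, both $M$-Lipschitz. This class contains all bounded convex domains and all bounded $C^{1,\mathrm{Dini}}$ domains. For $d=3$, let $\Theta(x_0)$ be the area of the set of outer unit normals to the tangent cone at $x_0\in\partial\Omega$. Thus $\Theta=0$ at smooth points and on edges of any opening, and $\Theta>0$ only at vertices.

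\begin{thm}\label{main}
There is $\gamma=\gamma(d,\mu,M)>0$ with the following property. Let $\Omega$ be Dini-convex, assume \eqref{A1}--\eqref{data}, and suppose that one of the following holds:
\begin{itemize}
\item[\rm(a)] $d=2$;
\item[\rm(b)] $d=3$, $A=A^*$, and $\Theta\le\gamma$ on $\partial\Omega$;
\item[\rm(c)] $\widehat A$ and all $A(y)$ lie within distance $\gamma$ of the set of isotropic tensors.
\end{itemize}
Then every weak solution of $(\mathrm D_\e)$, $\e>0$, satisfies
\begin{equation}\label{est}
\|\nabla u_\e\|_{L^\infty(\Omega)}+\Big\|p_\e-\fint_\Omega p_\e\Big\|_{L^\infty(\Omega)}\le C\N ,
\end{equation}
where $C$ depends only on $d,\mu,\omega,q$ and $\Omega$.

If $d=3$, $A=A^*$ and $\Omega$ is any bounded convex domain, the same bound holds on each compact subset of $\overline\Omega$ that avoids the at most $4\pi/\gamma$ points with $\Theta>\gamma$. In this case $C$ also depends on the subset.
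\end{thm}

Case (c) includes scalar viscosities $A(y)=m(y)\,\mathrm{Id}$ of any fixed contrast that are close to a constant $m_0$ in $L^2$, because $|\widehat A-m_0\mathrm{Id}|\le C\|m-m_0\|_{L^2([0,1]^d)}$.

The condition $\dv g=h$ on $\partial\Omega$ is no restriction in the setting of \cite{GX}. There, Whitney's theorem extends $g|_{\partial\Omega}$ with any prescribed H\"older continuous normal derivative. At a corner the condition is needed. In the quadrant, with polar angle $\theta$, the pair $u=((\theta-\frac\pi2)x_2,-\theta x_1)$, $p=2\log|x|$ satisfies $\Delta u=\nabla p$ and $\dv u=-1$, and $u=0$ on both sides.

The dimensions in (a) and (b) are optimal, and symmetry cannot be dropped from (b).

\begin{thm}\label{counter}
Let $d<q<\infty$. In each of the following situations there are a constant elliptic tensor $A$, a bounded convex domain $\Omega$, and data $F\in L^q$, $h\in W^{1,q}_0$, $g=0$, for which the solution has unbounded gradient:
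\begin{itemize}
\item[\rm(i)] $d\ge3$, and $\Omega$ is the intersection of two smooth convex domains;
\item[\rm(ii)] $d\ge4$, $A=A^*$, and $\Omega$ is of class $C^1$.
\end{itemize}
\end{thm}

We do not settle whether sharp vertices can be allowed in Theorem \ref{main}(b).

Uniform Lipschitz estimates in homogenization go back to Avellaneda and Lin \cite{AL}. The approach through convergence rates is due to Armstrong and Smart \cite{ASm}, Armstrong and Shen \cite{AS}, and Shen \cite{S}. For Stokes systems, the interior estimates are in \cite{GS}, and Gu and Zhuge \cite{GZ} extended \cite{GX} to more general data. Domains of class $C^{1,\mathrm{Dini}}$ were treated by Choi and Dong \cite{CD} for Stokes systems without oscillation, and by Lee \cite{L} for oscillating elliptic systems. See \cite{HPZ} for boundaries that are rough only at the small scale, and \cite{NWXZ} for quasiperiodic elliptic operators. For scalar equations, convex polytopes appear in \cite{BFJR}, and $L^p$ estimates with $p<\infty$ in convex domains appear in \cite{SZ}.

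For constant coefficients, Kozlov and Maz'ya \cite{KM} proved the Lipschitz bound for the velocity in plane convex domains. What (a) adds is uniformity in $\e$ and the pressure bound. The classical Stokes system in three-dimensional convex cones and polyhedra is studied in \cite{KMS,MR}, and the biharmonic equation in convex domains in \cite{MM}. As far as we know, Theorem \ref{main}(b) is new even for constant $A$.

To state the reduction, move a boundary point to the origin of its chart, and put
\[
D_r=\{|x'|<r,\ 0<x_d-\psi(x')<r\},\qquad \Delta_r=\{|x'|<r,\ x_d=\psi(x')\},
\]
\[
(f)_r=\fint_{D_r}f,\qquad \|f\|_r=\Big(\fint_{D_r}|f|^2\Big)^{1/2}.
\]
For a tensor field $a(x)$, an \emph{$a$-solution in $D_R$} is a pair $(v,\varrho)\in H^1(D_R)\times L^2(D_R)$ with $\dv(a\nabla v)=\nabla\varrho$ and $\dv v=0$ in $D_R$, and $v=0$ on $\Delta_R$. We consider the property that all such pairs satisfy
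\begin{equation}\label{L}
\|\nabla v\|_r+|(\varrho)_r-(\varrho)_R|\le N\|\nabla v\|_R\qquad(0<r\le R\le R_0).\tag{L}
\end{equation}
Here $R_0\le1$ is small enough for $D_{R_0}$ to stay inside the chart. We call $\Omega$ \emph{regular} for a family of tensor fields if \eqref{L} holds for every member at every boundary point, with common $N$ and $R_0$.

\begin{thm}\label{crit}
Let $\Omega$ be a bounded Lipschitz domain and let $A$ satisfy \eqref{A1} and \eqref{A2}. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $\Omega$ is regular for the constant tensors $\widehat A$ and $A(y)$, $y\in\R^d$;
\item[\rm(2)] $\Omega$ is regular for the fields $A(y+\cdot/\e)$, $y\in\R^d$, $0<\e<\infty$.
\end{itemize}
Either condition implies \eqref{est} for all data satisfying \eqref{data}.
\end{thm}

Every $C^{1,\mathrm{Dini}}$ domain satisfies (1), by Lemma \ref{dini}. Hence Theorem \ref{crit} contains the main theorem of \cite{GX}.

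We now describe the proofs. For Theorem \ref{crit} we approximate at each scale by a solution with constant coefficients, and sum the differences of consecutive approximations, as in Wang's proof of the Schauder estimates \cite{W}. This requires no excess decay and treats velocity and pressure together.

In a convex domain the dilations about a boundary point increase monotonically. So, apart from boundedly many scales, the domain is close either to a half-space or to a proper convex cone. Near a proper cone the gradient decays. Near a half-space the solution is close to a shear flow $x_da$, and we derive a recursion for $a$, in the spirit of the asymptotic formulas behind \cite{KM}. Its sign is that of an integral of a support function on $\R^{d-1}$ against a matrix kernel. The energy identity gives the good sign for support functions of segments. In the plane these generate all even support functions, but in $\R^3$ they do not \cite[Section 3.5]{Sch}. This is what separates $d=3$ from $d=4$.

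Section 2 collects standard facts, and Section 3 gives a local convergence rate. Theorems \ref{crit}, \ref{main} and \ref{counter} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

\subsection{Notation}
We write $(\nabla u)_{\alpha i}=\partial_iu_\alpha$, take divergences of matrices by rows, and identify $\R^{d-1}$ with $\R^{d-1}\times\{0\}$. In Sections 2--4 we also allow the \emph{interior case} $D_r=\{|x|<r\}$, $\Delta_r=\emptyset$. Put $[u]_r=r^{-1}\|u\|_r$ in the boundary case and $[u]_r=r^{-1}\|u-(u)_r\|_r$ in the interior case. Then $[u]_r\le C\|\nabla u\|_r$ if $u=0$ on $\Delta_r$. Our constants are unaffected by rotations and translations of $A$.

For an invertible matrix $L$, the change $\tilde u(Lx)=Lu(x)$, $\tilde p(Lx)=p(x)$ preserves the form of the system. The new tensor is given by
\begin{equation}\label{lin}
\tilde BX:Y=B(L^{-1}XL):(L^{-1}YL).
\end{equation}
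It is elliptic, and it is symmetric if $B$ is.

\subsection{Correctors}
For a matrix $X$, let $(\chi X,\pi X)\in H^1_{per}\times L^2_{per}$ be the mean-zero solution of
\[
\dv\big(A(X+\nabla\chi X)\big)=\nabla\pi X,\qquad \dv(\chi X)=0 .
\]
Then $\widehat AX=\int_{[0,1]^d}A(X+\nabla\chi X)$. One has $\widehat A\in\mathcal E_{\mu^3}$, and $\widehat A$ is symmetric if $A$ is; see \cite{GS}. The field
\[
bX=A(X+\nabla\chi X)-(\pi X)I-\widehat AX
\]
has zero mean and zero divergence. So its columns have the form $b_i=\partial_j\Phi_{ji}$ with $\Phi_{ji}=-\Phi_{ij}$ periodic. The $L^2$ norms of $\chi,\pi,\Phi$ on a cell are at most $C(d,\mu)$.

\subsection{Classical regularity theory}
Let $a(x)\in\mathcal E_\mu$ be measurable, and consider
\begin{equation}\label{sys}
-\dv(a\nabla u)+\nabla p=F+\dv f,\quad \dv u=h\ \text{ in }D_r,\qquad u=0\ \text{ on }\Delta_r .
\end{equation}
Put $\Lambda=r\|F\|_r+\|f\|_r+\|h\|_r$. We use the following standard facts \cite{GM,GS}, whose constants depend only on $d,\mu,M$.
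\begin{itemize}
\item[(S1)] A solution with $u\in H^1_0(D_r)$ and $(p)_r=0$ satisfies $\|\nabla u\|_r+\|p\|_r\le C\Lambda$. For any data, \eqref{sys} has some solution with this bound. (Remove the mean of $h$ with a multiple of $(x_d-\psi)e_d$, or of $x$ in the interior case, and solve a Dirichlet problem.)
\item[(S2)] Every solution satisfies the pressure estimate $\|p-(p)_r\|_r\le C(\|\nabla u\|_r+\Lambda)$ and Caccioppoli's inequality $\|\nabla u\|_{r/2}\le C([u]_r+\Lambda)$.
\item[(S3)] There is $s>2$ such that, for $r=1$, $F=0$ and $h=0$, Meyers' estimate $\|\nabla u\|_{L^s(D_{1/2})}\le C(\|\nabla u\|_1+\|f\|_{L^s(D_1)})$ holds. If $u\in H^1_0(D_1)$, then $D_{1/2}$ may be replaced by $D_1$.
\item[(S4)] Let $a$ be constant, and suppose that $\psi=0$ or that we are in the interior case. Then $a$-solutions are smooth up to $\Delta_r$, and $|\nabla u|+r|\nabla^2u|+r|\nabla p|\le C\|\nabla u\|_r$ in $D_{r/2}$. In particular \eqref{L} holds.
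\end{itemize}

\begin{lemma}\label{graph}
Let $\psi,\psi_1$ be $M$-Lipschitz, let $B\in\mathcal E_\mu$, and let $(u,p)$ be a $B$-solution in $D_r(\psi)$. Put $(\tilde u,\tilde p)(y)=(u,p)(y',y_d+\psi(y')-\psi_1(y'))$. Then there is a $B$-solution $(v,\varrho)$ in $D_r(\psi_1)$ with
\[
\|\nabla(\tilde u-v)\|_r+\|\tilde p-\varrho\|_r\le C\|\nabla(\psi-\psi_1)\|_{L^\infty(|y'|<r)}\|\nabla u\|_r .
\]
\end{lemma}
\begin{proof}
Assume $(p)_r=0$. The pair $(\tilde u,\tilde p)$ solves \eqref{sys} with $a=B$, $F=0$ and $|f|+|h|\le C|\nabla(\psi-\psi_1)|(|\nabla\tilde u|+|\tilde p|)$. Subtract the solution given by (S1), and bound $\|p\|_r$ by (S2).
\end{proof}

\section{Convergence rates}

We need only some positive rate. The proof is the usual two-scale expansion; compare \cite[Section 3]{GX}. A superscript $\e$ denotes evaluation at $x/\e$.

\begin{thm}\label{rate}
Assume \eqref{A1}, and let $\e\le r$ and $X\in\R^{d\times d}$. Suppose that $\dv(A^\e(\nabla w+X))=\nabla p$ and $\dv w=0$ in $D_{2r}$, and $w=0$ on $\Delta_{2r}$. Then there is an $\widehat A$-solution $(v,\varrho)$ in $D_r$ with
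\[
[w-v]_r+\max_{r/4\le t\le r}|(p-\varrho)_t|\le C(\e/r)^\sigma\big(\|\nabla w\|_{2r}+|X|\big),
\]
where $C$ and $\sigma>0$ depend only on $d,\mu,M$.
\end{thm}

\begin{proof}
Normalize $r=1$ and $\|\nabla w\|_2+|X|=1$. Let $(v,\varrho)$ be the $\widehat A$-solution with $v=w$ on $\partial D_1$. Applying (S3) to $w$ and then to $v-w$ gives $\|\nabla v\|_{L^s(D_1)}\le C$.

Put $\ell=\e^{1/(d+2)}$. Let $\eta$ be a cut-off that vanishes within distance $\ell$ of $\partial D_1$, equals $1$ beyond distance $2\ell$, and has $|\nabla\eta|\le C/\ell$. Set $G=\eta(\nabla v+X)$. By (S4),
\[
|G|+|\nabla G|\le C\ell^{-1-d/2}=C\e^{-1/2}.
\]
Define $\tilde w=v+\e\chi^\e G$ and $\tilde p=\varrho+\pi^\e G$. Then $\dv\tilde w=\e\chi^\e\cdot\nabla G$, and
\begin{align*}
A^\e(\nabla\tilde w+X)-\tilde pI={}&\widehat A(\nabla v+X)-\varrho I+b^\e G\\
&+(1-\eta)(A^\e-\widehat A)(\nabla v+X)+\e A^\e(\chi^\e\nabla G).
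\end{align*}
Moreover $\dv(b^\e G)=-\e\,\partial_i(\Phi^\e_{ji}\partial_jG)$. Since $w-\tilde w\in H^1_0(D_1)$, (S1) gives, after adding a constant to $\varrho$,
\[
\|\nabla(w-\tilde w)\|_1+\|p-\tilde p\|_1\le C\big(\ell^{1/2-1/s}+\e^{1/2}\big).
\]
Clearly $\|\e\chi^\e G\|_1\le C\e^{1/2}$. Finally, $|\int_{D_t}\pi^\e G|\le C\e^{1/2}$ for $1/4\le t\le1$. Indeed, $\pi^\e$ has mean zero on each $\e$-cell, and the cells that meet $\partial D_t$ have total volume at most $C\e$.
\end{proof}

\section{Uniform estimates on velocity and pressure terms}

\begin{thm}\label{local}
Assume \eqref{A1}. Let $(u_\e,p_\e)$ satisfy the equations of $(\mathrm D_\e)$ in $D_R$, $R\le R_0$, with $u_\e=g$ on $\Delta_R$ and $\dv g(0)=h(0)$. Let $\N$ be the norm in \eqref{data} over $D_R$. If $\widehat A$ satisfies \eqref{L}, then
\begin{equation}\label{loc}
\|\nabla u_\e\|_r+|(p_\e)_r-(p_\e)_R|\le C\big(\|\nabla u_\e\|_R+\N\big)
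\end{equation}
for $\e\le r\le R$. If also \eqref{A2} holds and $A(0)$ satisfies \eqref{L}, then \eqref{loc} holds for $0<r\le R$. Here $C=C(d,\mu,M,N,\omega,q)$.
\end{thm}

\begin{lemma}\label{tele}
Let $B\in\mathcal E_\mu$ satisfy \eqref{L}, and let $R\le R_0$ and $\N\ge0$. Suppose that $w=0$ on $\Delta_R$ and that, for $0<r\le R$,
\begin{equation}\label{t1}
\|\nabla w\|_{r/2}\le C_0([w]_r+\N),\qquad \|p-(p)_r\|_r\le C_0(\|\nabla w\|_r+\N).
\end{equation}
Put $r_k=2^{-k}R$ and $U_k=\|\nabla w\|_{r_k}+\N$. Suppose that for $1\le k\le n$ there are $B$-solutions $(v_k,\varrho_k)$ in $D_{r_k}$ with
\begin{equation}\label{t2}
[w-v_k]_{r_k}+\max_{i=0,1,2}|(p-\varrho_k)_{r_{k+i}}|\le\delta_kU_{k-1},\qquad \sum_k\delta_k\le C_0 .
\end{equation}
Then $\|\nabla w\|_r+|(p)_r-(p)_R|\le CU_0$ for $r_n\le r\le R$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Assume $(p)_R=0$. By \eqref{t1}, \eqref{t2} and Caccioppoli's inequality,
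\[
\|\nabla v_1\|_{r_2}+|(\varrho_1)_{r_2}|\le CU_0,
\]
\[
\|\nabla(v_{j+1}-v_j)\|_{r_{j+2}}+|(\varrho_{j+1}-\varrho_j)_{r_{j+2}}|\le C(\delta_jU_{j-1}+\delta_{j+1}U_j).
\]
By \eqref{L}, these bounds persist at all smaller radii. For $2\le k\le n$, write $v_{k-1}=v_1+\sum_{j\le k-2}(v_{j+1}-v_j)$ on $D_{r_k}$. This gives
\[
\|\nabla v_{k-1}\|_{r_k}+|(\varrho_{k-1})_{r_k}|\le CU_0+C\sum_{j\le k-1}\delta_jU_{j-1}.
\]
By \eqref{t1}, \eqref{t2} and Poincar\'e's inequality, $U_{k+1}+|(p)_{r_k}|$ obeys a bound of the same form. Also $U_1+U_2\le CU_0$. The discrete Gronwall inequality now gives the claim at the radii $r_k$, and \eqref{t1} gives it at the radii in between.
\end{proof}

\begin{lemma}\label{dini}
Let $\psi,\psi_1$ be $M$-Lipschitz with $|\nabla(\psi-\psi_1)(x')|\le C_0\,\omega(|x'|)$. If $B\in\mathcal E_\mu$ satisfies \eqref{L} for the graph $\psi_1$, then it satisfies \eqref{L} for $\psi$, with a constant depending only on $d,\mu,M,N,C_0,\omega$.
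\end{lemma}
\begin{proof}
Apply Lemma \ref{tele} to the pair $(\tilde u,\tilde p)$ of Lemma \ref{graph}, with $\N=0$ and $\delta_k=C\omega(r_k)$. Condition \eqref{t1} follows from (S2) for $(u,p)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{local}]
Put $w=u_\e-g$, $X=\nabla g(0)$ and $\omega_1(r)=\omega(r)+r^{1-d/q}$. By (S2), the pair $(w,p_\e)$ satisfies \eqref{t1}. Since $\dv g(0)=h(0)$,
\[
r\|F\|_r+\|\nabla g-X\|_r+\|h-\dv g\|_r\le C\omega_1(r)\N .
\]
Let $r_k\ge\e$. On $D_{r_{k-1}}$, subtract from $(w,p_\e)$ the solution given by (S1) for $a=A^\e$ and the data $F$, $A^\e(\nabla g-X)$, $h-\dv g$. Theorem \ref{rate} applies to the difference. This yields \eqref{t2} with $B=\widehat A$ and $\delta_k=C((\e/r_k)^\sigma+\omega_1(r_k))$, and the first claim follows.

For the second claim, restart at the radius $\min(R,\e)$ with $B=A(0)$. We have
\[
-\dv(B\nabla w)+\nabla p_\e=F+\dv\big((A^\e-B)\nabla u_\e+B(\nabla g-X)\big).
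\]
So (S1) gives \eqref{t2} with $\delta_k=C(\omega(r_k/\e)+\omega_1(r_k))$. These numbers have bounded sum, and Lemma \ref{tele} applies again.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{crit}]
Theorem \ref{local} with zero data shows that (1) implies (2).

Conversely, let $(v,\varrho)$ be a $B$-solution in $D_R$, where $B=\widehat A$ or $B=A(y)$. Let $(v_\e,\varrho_\e)$ be the $A(y+\cdot/\e)$-solution with the same boundary values and the same mean pressure. Then $\|\nabla v_\e\|_R\le C\|\nabla v\|_R$. The pair converges weakly to $(v,\varrho)$ in $H^1\times L^2$: as $\e\to0$ in the first case, by the homogenization theorem \cite{GS}, and as $\e\to\infty$ in the second. Hence \eqref{L} passes to the limit.

Now assume (1) and normalize $\fint_\Omega p_\e=0$. The energy estimate bounds $\nabla u_\e$ and $p_\e$ in $L^2(\Omega)$ by $C\N$. Let $x\in\Omega$ and $t=\min(1,\dist(x,\partial\Omega))$. We claim that
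\[
\fint_{|y-x|<t}\big(|\nabla u_\e|^2+|p_\e|^2\big)\,dy\le C\N^2 .
\]
If $2(1+M)t\le R_0$, the ball lies in the set $D_{2(1+M)t}$ based at a nearest boundary point, and the claim follows from Theorem \ref{local} and (S2). Otherwise it follows from the energy estimate.

Finally, apply the interior case of Theorem \ref{local} in this ball, with $g(y)$ replaced by $h(x)y/d$. There \eqref{L} holds by (S4). Letting $r\to0$ gives \eqref{est} at Lebesgue points.
\end{proof}

\section{Estimates in convex domains}

Until the proof of Theorem \ref{main}, $\psi\ge0$ is convex and $M$-Lipschitz, with $\psi(0)=0$. We write $\partial\psi$ for its subdifferential, so that $E\mapsto|\partial\psi(E)|$ is its Monge--Amp\`ere measure. Let $\mathcal B$ be one of the following compact sets of tensors:
\begin{itemize}
\item[(a)] $\mathcal E_\mu$, with $d=2$;
\item[(b)] the symmetric tensors in $\mathcal E_\mu$, with $d=3$;
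\item[(c)] a compact subset of $\mathcal E_\mu$ consisting of images of isotropic tensors under \eqref{lin}.
\end{itemize}

\begin{thm}\label{const}
There are $\gamma_0,N>0$, depending only on $\mathcal B$ and $M$, such that $B$ satisfies \eqref{L} whenever $\dist(B,\mathcal B)\le\gamma_0$ and, in case {\rm(b)}, $|\partial\psi(\{|x'|<R_0\})|\le\gamma_0$.
\end{thm}

We measure flatness by $\kappa(r)=r^{-1}\fint_{|x'|=r}\psi$. By convexity, $\kappa$ is nondecreasing, $\kappa\le M$, and
\begin{equation}\label{kap}
\sup_{|x'|<r}\big(|\nabla\psi|+\psi/r\big)\le C\kappa(2r).
\end{equation}
Let $\mathcal C$ be the set of nonzero, nonnegative, convex functions on $\R^{d-1}$ that are positively homogeneous of degree one. If $\kappa(s)=\kappa(r)>0$ for some $s<r$, then $\psi$ is linear on each radius of $\{|x'|<r\}$. It therefore agrees on that ball with an element of $\mathcal C$.

\subsection{Nearly flat scales}

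Let $B\in\mathcal E_\mu$ and $b\in\R^{d-1}$. Let $(W,\Pi)=(W^b,\Pi^b)$ be the Poisson kernel of the adjoint system in the half-space \cite{ADN}:
\[
\dv T^*=0,\quad \dv W=0\ \text{ in }\R^d_+,\qquad W(\cdot,0)=b\,\delta_0,\qquad T^*:=B^*\nabla W-\Pi I .
\]
Its Fourier transform $w(\xi,t)$ in $x'$ is the decaying solution of the corresponding system of ODEs with $w(\xi,0)=b$. This solution is unique by the energy identity, and it is smooth in $B$ and $\xi\ne0$. The fields $W$ and $\Pi$ are homogeneous of degrees $1-d$ and $-d$. They are smooth on $\overline{\R^d_+}\setminus\{0\}$, and their derivatives depend continuously on $B$.

Define matrices $B^\flat$ and $k(x')$ on $\R^{d-1}$ by
\[
B^\flat a\cdot b=B(a\otimes e_d):(b\otimes e_d),\qquad k(x')a\cdot b=B(a\otimes e_d):\big(\partial_dW^b(x',0)\otimes e_d\big).
\]
The kernel $k$ is homogeneous of degree $-d$. For a pair $(u,p)$, put
\[
T=T[u,p]=B\nabla u-pI,\qquad J[u,p]=T^TW-(T^*)^Tu .
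\]
Fix a radial $\varphi\in C_0^\infty(\{|x|<1/2\})$ equal to $1$ near $0$. Apply the divergence theorem with $W(\cdot+te_d)$ and let $t\to0$. For $a\in\R^{d-1}$, this gives
\begin{equation}\label{norm}
\int_{\R^d_+}W\cdot\nabla\varphi=0,\qquad -\int_{\R^d_+}J[x_da,0]\cdot\nabla\varphi=B^\flat a\cdot b .
\end{equation}

\begin{lemma}\label{rec}
There are $\theta\in(0,1/4)$ and $\delta_1,C>0$, depending only on $d,\mu,M$, with the following property. Let $B\in\mathcal E_\mu$, let $(u,p)$ be a $B$-solution in $D_R$, and let $\kappa(2R)\le\delta_1$. Put $r_j=\theta^jR$, $\kappa_j=\kappa(2r_j)$, $\zeta=\varphi-\varphi(\cdot/\theta)$, and
\[
E_j=\min_{a\in\R^{d-1}}\|\nabla u-a\otimes e_d\|_{r_j},\qquad
H_j=(B^\flat)^{-1}\int_{\R^{d-1}}\zeta(x',0)\frac{\psi(r_jx')}{r_j}k(x')\,dx' .
\]
Then $|H_j|\le C\kappa_j$ and $\|p-(p)_{r_j}\|_{r_j}\le CE_j$. Moreover, there are $m_j\in\R^{d-1}$ such that $E_j+|m_j|$ is comparable to $\|\nabla u\|_{r_j}$, and
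\begin{equation}\label{recur}
E_{j+1}\le\tfrac12E_j+C\kappa_j|m_j|,\qquad |m_{j+1}-(I-H_j)m_j|\le C\kappa_j\big(E_j+\kappa_j|m_j|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j$ attain the minimum in $E_j$, and define $m_j$ by
\[
B^\flat m_j\cdot b=-\int_{D_{r_j}}J[u,p-(p)_{r_j}]\cdot\nabla\big(\varphi(\cdot/r_j)\big)\qquad(b\in\R^{d-1}).
\]
By scaling, take $r_j=1$ and $(p)_1=0$. Let $|b|=1$, and write $a,E,\kappa$ for $a_j,E_j,\kappa_j$. The bound for $H_j$ follows from \eqref{kap}.

Since $\nabla p=\dv B(\nabla u-a\otimes e_d)$, we have $\|p\|_1\le CE$. Put $T_0=B(a\otimes e_d)$ and apply Poincar\'e's inequality to $u-(x_d-\psi)a$. We obtain
\[
\|T-T_0\|_1\le CE,\qquad \|u-x_da\|_1\le C(E+\kappa|a|).
\]
The set $\{|x'|<1,\ 0<x_d<\psi\}$ has measure at most $C\kappa$. So \eqref{norm} gives
\begin{equation}\label{ma}
|m_j-a|\le C(E+\kappa|a|).
\end{equation}
For small $\delta_1$ this proves the comparability.

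Next use Lemma \ref{graph} with $\psi_1=0$, and apply (S4) to $v-y_da$. Since $\dv v=0$, the matrix $\nabla v(0)$ has the form $a'\otimes e_d$ with $a'\in\R^{d-1}$. Therefore
\[
E_{j+1}\le C\theta E+C\theta^{-d/2}\kappa(E+|a|).
\]
Fix $\theta$ with $C\theta\le1/4$, and then take $\delta_1$ small. With \eqref{ma}, this proves the first inequality in \eqref{recur}.

In the definition of $m_{j+1}$ we may replace $p-(p)_\theta$ by $p$, at a cost $C\kappa E$, by the first identity in \eqref{norm}. Since $T:\nabla W=T^*:\nabla u$, it follows that
\[
B^\flat(m_j-m_{j+1})\cdot b=-\int_{D_1}T:\nabla(\zeta W)+\int_{D_1}T^*:\nabla(\zeta u)+O(\kappa E).
\]
The second integral is zero, because $\zeta u\in H^1_0(D_1)$ vanishes near the origin. Put
\[
V(x)=\big(1-x_d+\psi(x')\big)\,(\zeta W)\big(x',\psi(x')\big).
\]
Then $\zeta W-V\in H^1_0(D_1)$. Also $|\nabla V|\le C\kappa$, by \eqref{kap} and because $\zeta W$ is smooth and vanishes on $\{x_d=0\}$. Hence
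\begin{align*}
-\int_{D_1}T:\nabla(\zeta W)&=-\int_{D_1}T_0:\nabla V+O(\kappa E)\\
&=\int T_0(e_d-\nabla\psi)\cdot(\zeta W)(x',\psi)\,dx'+O(\kappa E)\\
&=\int\zeta(x',0)\,\psi(x')\,k(x')a\cdot b\,dx'+O(\kappa E+\kappa^2|a|).
\end{align*}
Replacing $a$ by $m_j$ through \eqref{ma} completes the proof.
\end{proof}

For $\phi\in\mathcal C$, put $S_\phi=\int_{S^{d-2}}\phi\,k$, with counting measure when $d=2$. Polar coordinates give
\begin{equation}\label{frul}
\int\zeta(x',0)\,\phi(x')\,k(x')\,dx'=\log(1/\theta)\,S_\phi .
\end{equation}
For $a\in\R^{d-1}$, let $w$ be the transform of $W^a$. Put $\nabla_\xi w=w\otimes i\xi+\partial_tw\otimes e_d$ and
\[
n_a(\xi)=\int_0^\infty B^*\nabla_\xi w:\overline{\nabla_\xi w}\,dt .
\]

\begin{lemma}\label{pos}
For every $B\in\mathcal E_\mu$,
\begin{equation}\label{cos}
\re n_a(\xi)=\frac\pi2\int_{S^{d-2}}|\nu\cdot\xi|\,k(\nu)a\cdot a\,d\nu .
\end{equation}
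If $B\in\mathcal B$, then $S_\phi a\cdot a>0$ for all $\phi\in\mathcal C$ and $a\ne0$.
\end{lemma}

\begin{proof}
Write $k_a=ka\cdot a$. Integration by parts shows that $-n_a$ is the Fourier transform of the boundary value of $T^*e_d\cdot a$. This distribution equals $k_a$ away from the origin. The right side of \eqref{cos} is $\int(1-\cos x'\cdot\xi)k_a(x')\,dx'$. So the inverse transforms of both sides of \eqref{cos} equal minus the even part of $k_a$ away from the origin. The two sides thus differ by a polynomial. It is even and homogeneous of degree one, hence zero.

Let $a\ne0$. Ellipticity gives $\re n_a(\xi)>0$ for $\xi\neq0$, and $n_a(-\xi)=\overline{n_a(\xi)}$. If $d=2$, the odd part of $n_a$ is linear. If $B=B^*$, then $n_a$ is real and even. In both cases $k_a$ is even, so only the even part of $\phi$ contributes to $S_\phi a\cdot a$.

For $d\le3$, that even part equals $\int_{S^{d-2}}|x'\cdot\xi|\,dm(\xi)$ for a nonzero measure $m\ge0$, because every centrally symmetric compact convex set in the plane is a zonoid \cite[Section 3.5]{Sch}. Thus \eqref{cos} proves the claim in cases (a) and (b).

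For an isotropic tensor, $W^b$ is the classical kernel $c_d\,x_d(x\cdot b)x/|x|^{d+2}$ with $c_d>0$. So $k_a$ is a positive multiple of $(x'\cdot a)^2|x'|^{-d-2}$. In case (c) we may compose $L$ with a rotation so that it preserves $\R^d_+$. Then $\tilde k_{La}(Lx')$ is a positive multiple of $k_a(x')$, and is therefore positive almost everywhere.
\end{proof}

\begin{lemma}\label{flat}
There are $\delta,\gamma_1,C>0$ such that, if $\dist(B,\mathcal B)\le\gamma_1$ and $\kappa(2R)\le\delta$, every $B$-solution in $D_R$ satisfies $\|\nabla u\|_r+|(p)_r-(p)_R|\le C\|\nabla u\|_R$ for $0<r\le R$.
\end{lemma}

\begin{proof}
Let $\langle a,b\rangle=\frac12(B^\flat a\cdot b+B^\flat b\cdot a)$, with norm $|\cdot|_*$. We claim that there is $\gamma_1>0$ such that
\[
\dist(B,\mathcal B)\le\gamma_1,\quad \kappa_{j+1}\ge(1-\gamma_1)\kappa_j\quad\Longrightarrow\quad\langle H_ja,a\rangle\ge\gamma_1\kappa_j|a|_*^2 .
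\]
If not, take counterexamples with $\gamma_1\to0$ and $|a|=1$. The functions $\psi(r_j\,\cdot)/(r_j\kappa_j)$ are convex, nonnegative and bounded in $L^1(\{|x'|<2\})$. A subsequence converges locally uniformly in that ball. The flatness of the limit equals $1$ on $[2\theta,2)$, so the limit is the restriction of some $\phi\in\mathcal C$. We may assume that the tensors converge to some $B\in\mathcal B$, for which $B^\flat$ is symmetric. By \eqref{frul} we get $S_\phi a\cdot a\le0$ for a unit vector $a$, contrary to Lemma \ref{pos}.

If instead $\kappa_{j+1}<(1-\gamma_1)\kappa_j$, then $\kappa_j+|H_j|\le C(\kappa_j-\kappa_{j+1})$. So, for small $\delta$, in both cases
\[
|(I-H_j)a|_*\le(1-c\kappa_j+\eta_j)|a|_*,\qquad \eta_j:=C(\kappa_j-\kappa_{j+1}).
\]
Put $Y_j=|m_j|_*+\beta E_j$. By \eqref{recur},
\[
Y_{j+1}\le\big(1+\eta_j-c\kappa_j+C\kappa_j^2+C\beta\kappa_j\big)|m_j|_*+\big(\tfrac\beta2+C\kappa_j\big)E_j .
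\]
Choose first $\beta$ and then $\delta$ small. Then $Y_{j+1}+\frac\beta4E_j\le(1+\eta_j)Y_j$. Since $\sum\eta_j\le C$, we obtain $\sup_jY_j+\sum_jE_j\le CY_0$. The supremum controls the gradient. The sum controls the pressure, because $|(p)_{r_{j+1}}-(p)_{r_j}|\le CE_j$.
\end{proof}

\subsection{Cones}

In the next proof, Step 1 carries the argument of Kozlov, Maz'ya and Schwab \cite{KMS} over to all dimensions. Step 2 follows the approach to self-adjoint systems in an angle in \cite[Chapter 8]{KMR}.

\begin{lemma}\label{cone}
Let $B\in\mathcal B$ and $\psi\in\mathcal C$. In case {\rm(b)}, assume that $|\partial\psi(0)|=0$. Then every $B$-solution in $D_1$ satisfies $\|\nabla u\|_r\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
The convex cone $K=\{x_d>\psi\}$ is not a half-space, and $D_r=rD_1$. Let $\mathcal V$ be the space of complex divergence-free fields in $H^1(D_1)$ that vanish on $\Delta_1$. For $u\in\mathcal V$, let $\mathcal P_Bu$ be the velocity of the $B$-solution with the boundary values of $u$. Put $\mathcal S_tu=t^{-1}u(t\,\cdot)$.

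The operator $\mathcal S_{1/2}\mathcal P_B$ is compact, by (S2) and Rellich's theorem, and it is norm continuous in $B$. So its spectral radius $\rho(B)$ is continuous. Its $n$th power is $\mathcal S_{2^{-n}}\mathcal P_B$, and it suffices to prove $\rho(B)<1$.

The eigenspace of a nonzero eigenvalue is finite dimensional, consists of solutions, and is invariant under the semigroup $\mathcal S_t$. It therefore contains a homogeneous field. Thus the nonzero eigenvalues are exactly the numbers $2^{1-\lambda}$, where $\lambda$ is the degree of a nonzero homogeneous solution $u\in H^1_{loc}(\overline K)$ vanishing on $\partial K$. Necessarily $\re\lambda>1-d/2$.

For such a solution $\nabla p$ has degree $\lambda-2$. With $r=|x|$ and $\nu=x/r$, we may therefore write
\[
u=r^\lambda U(\nu),\qquad p=r^{\lambda-1}P(\nu)+c\log r,\qquad\text{where $c=0$ unless $\lambda=1$.}
\]

\emph{Step 1: case {\rm(c)}.} By \eqref{lin} we may assume that $\Delta u=\nabla p$. Suppose that $\re\lambda\le1$; we show that $u=0$. All integrals are over $\Sigma=K\cap S^{d-1}$, and all derivatives are on the sphere. Put $n=d-1$ and $z=(1-\lambda)(\lambda+n)$. Write $U=f\nu+v$ with $v$ tangential. Then $\dv u=0$ reads
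\[
\dv v=-(\lambda+n)f .
\]
So $f\in H^1_0(\Sigma)$ has mean zero. Extend $f$ evenly to $-\Sigma$, and by zero elsewhere. The extension is orthogonal to spherical harmonics of degrees $0$ and $1$, and it vanishes on an open set. Hence (compare \cite{MM})
\[
\alpha:=\int\big(|\nabla f|^2-2d|f|^2\big)\ge0,\qquad\text{with equality only if }f=0 .
\]
Let $\operatorname{Def}v$ be the symmetric part of $\nabla v$. Integration by parts on the sphere gives
\[
\beta:=\int\big(|\nabla v|^2+|\dv v|^2-(n-1)|v|^2\big)=2\int|\operatorname{Def}v|^2\ge0 .
\]
If $\beta=0$, then $v=0$, since a Killing field that vanishes on an open set is zero.

Now test the equation with $f_1\nu+v_1\in H^1_0(\Sigma)$. Using $\lambda(\lambda+d-2)=n-z$, we get
\begin{align*}
\int\Big(\nabla f\cdot\nabla f_1+zff_1+\nabla v:\nabla v_1&+(1-n+z)\,v\cdot v_1+2f\dv v_1+2f_1\dv v\Big)\\
&=\int P\big((1-\lambda)f_1+\dv v_1\big)-c\int f_1 .
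\end{align*}
If $\lambda\ne1$, choose $v_1=\bar v$ and $f_1=(\bar\lambda+n)\bar f/(1-\lambda)$. The right side vanishes. Since $\frac1{\lambda+n}+\frac1{1-\lambda}=\frac dz$, the identity becomes
\[
z^{-1}|\lambda+n|^2\alpha+\beta+z\int|v|^2=0 .
\]
Here $\re z=(1-\re\lambda)(n+\re\lambda)+(\im\lambda)^2\ge0$. So $\beta=0$, and $U=0$.

If $\lambda=1$, the choice $(f_1,v_1)=(\bar f,0)$ gives $\alpha=0$, so $f=0$. The choice $(0,\bar v)$ then gives $\beta=0$. This proves $\rho(B)<1$.

\emph{Step 2: cases {\rm(a)} and {\rm(b)}.} If $d=2$, the skew part of $B$ contributes a term $Q(\nabla)u^\perp$ to the equation, with $Q$ a scalar quadratic form. Since $u^\perp=(-u_2,u_1)$ is a gradient, this term can be absorbed in the pressure. So we may assume $B=B^*$ in both cases.

If $d=3$, then $\partial\psi(0)$ is a segment, so $K$ is a wedge. By Step 1, $\rho(\mathrm{Id})<1$. If $\rho(B)\ge1$, then $\rho=1$ for some tensor on the segment from $\mathrm{Id}$ to $B$. It is therefore enough to exclude $\rho(B)=1$ for symmetric $B$.

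Suppose that $\rho(B)=1$. Then there is a nonzero homogeneous solution with $\re\lambda=1$, and there is none with $\re\lambda<1$. By \eqref{lin}, take $K=\{x_1>0,\ x_2>0\}$. If $d=3$, difference quotients show that $\partial_3u$ is a solution in $H^1_{loc}(\overline K)$. It has degree $\lambda-1$, so it is zero. Then $\partial_3p$ is a constant of degree $\lambda-2$, hence also zero. Thus $(u,p)$ depends only on $(x_1,x_2)$, and it is smooth up to the two open sides of the quadrant.

First let $\lambda=1+i\tau$ with $\tau\ne0$, and put $(v,\varrho)=\partial_1\partial_2(\bar u,\bar p)$. By symmetry of $B$, the field
\[
Z=T[u,p]^Tv-T[v,\varrho]^Tu
\]
is divergence free. It has degree $-1$, so its fluxes through concentric arcs are equal. Hence $Z_2(e_1)+Z_1(e_2)=0$.

Put $a=\partial_2u(e_1)$ and $b=\partial_1u(e_2)$. Then $a_2=b_1=0$, $v(e_1)=-i\tau\bar a$ and $v(e_2)=-i\tau\bar b$. So
\[
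B(a\otimes e_2):(\bar a\otimes e_2)+B(b\otimes e_1):(\bar b\otimes e_1)=0 .
\]
Thus $\nabla u=0$ on both sides. The field $T[\partial_ju,\partial_jp]^T\partial_j\bar u$ has degree $-1$ and vanishes on the sides. Its divergence is $B\nabla\partial_ju:\nabla\partial_j\bar u$. Integrating over an annular sector gives $\nabla^2u=0$, so $u=0$.

Now let $\lambda=1$; we may take $u$ real. In plane polar coordinates $u=rU(\vartheta)$ and $p=P(\vartheta)+c\log r$. Let $\nu$ and $t$ be the radial and angular unit vectors, and put $w=U''+U$. Then $\partial_i\partial_ju=r^{-1}t_it_jw$.

From $\nabla\dv u=0$ we get $w\cdot t=0$, so $w_2=(w\cdot\nu)\sin\vartheta$. Multiplying the equation by $w$ gives $B(w\otimes t):(w\otimes t)=c\,w\cdot\nu$. Therefore
\begin{align*}
\int_0^{\pi/2}B(w\otimes t):(w\otimes t)\sin\vartheta\cos\vartheta\,d\vartheta
&=c\int_0^{\pi/2}w_2\cos\vartheta\,d\vartheta\\
&=c\big(U_2(\tfrac\pi2)-U_2'(0)\big)=0 ,
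\end{align*}
since $U_2'(0)=\dv u(e_1)=0$. So $w=0$. Then $u$ is linear and vanishes on both sides, and again $u=0$. This contradiction excludes $\rho(B)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{const}]
Take $\delta$ and $\gamma_1$ from Lemma \ref{flat}. We claim that the following holds, under the hypotheses of the theorem, if $\gamma_0\le\gamma_1$ is small. Suppose that $R\le R_0$ and
\begin{equation}\label{good}
\kappa(R)\ge\delta,\qquad \kappa(R)-\kappa(R/2)\le\gamma_0 .
\end{equation}
Then each $B$-solution in $D_R$ satisfies $\|\nabla u\|_{tR}\le\frac12\|\nabla u\|_R$ for some $t\in[\gamma_0,\frac12]$.

If not, rescale to $R=1$ and take counterexamples $B_j,\psi_j,u_j,p_j$ with $\gamma_0=1/j$, $\|\nabla u_j\|_1=1$ and $(p_j)_1=0$. Along a subsequence, $B_j\to B\in\mathcal B$ and $\psi_j\to\psi$ locally uniformly. By convexity, $\nabla\psi_j\to\nabla\psi$ almost everywhere. By \eqref{good}, $\psi$ agrees with an element of $\mathcal C$ on the unit ball. In case (b), weak continuity of Monge--Amp\`ere measures gives $|\partial\psi(0)|=0$.

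Flatten the graphs by $y_d=x_d-\psi_j(x')$. The transformed coefficients converge boundedly almost everywhere. So a subsequence of the solutions converges weakly in $H^1\times L^2$ to a $B$-solution $(u,p)$ for $\psi$, and the velocities converge strongly in $L^2$. By (S2),
\[
\limsup_j\|\nabla u_j\|_t\le C[u]_{2t}\le C\|\nabla u\|_{2t}.
\]
By Lemma \ref{cone}, this is less than $1/2$ for small $t$. The contradiction proves the claim.

Now start from $R_1=R$, and continue as long as $\kappa(R_i)\ge\delta$. If \eqref{good} holds at $R_i$, put $R_{i+1}=tR_i$ with $t$ from the claim. Otherwise put $R_{i+1}=R_i/2$. Since $\kappa$ is monotone, the second alternative occurs at most $M/\gamma_0$ times. Hence, using (S2),
\[
\|\nabla u\|_{R_i}+|(p)_{R_{i+1}}-(p)_{R_i}|\le C2^{-i}\|\nabla u\|_R .
\]
If the process stops at $R_i$, apply Lemma \ref{flat} in $D_{R_i/2}$. As $R_{i+1}\ge\gamma_0R_i$, we obtain \eqref{L} at all radii.
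\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
We verify condition (1) of Theorem \ref{crit}. At a boundary point, move the affine part of the $C^{1,\omega}$ summand of $\psi$ into the convex summand $\psi_1$. By Lemma \ref{dini}, it suffices to prove \eqref{L} for $\psi_1$.

Choose $\xi\in\partial\psi_1(0)$. The shear $x_d\mapsto x_d-\xi\cdot x'$ makes $\psi_1$ nonnegative, respects the sets $D_r$, and preserves the Monge--Amp\`ere measure. It sends $\widehat A$ and $A(y)$ to tensors within distance $C\gamma$ of a set $\mathcal B$ of the corresponding type, which depends only on $d,\mu,M$.

In case (b), the atoms of the Monge--Amp\`ere measure are at most $C(M)\Theta\le C\gamma$. If $C\gamma<\gamma_0$, compactness of $\partial\Omega$ gives $R_0>0$ such that all the balls $\{|x'|<R_0\}$ have measure at most $\gamma_0$. Theorem \ref{const} now applies, and \eqref{est} follows.

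For the last assertion, note that $\sum_{x_0}\Theta(x_0)\le4\pi$ in a convex domain. The argument above gives \eqref{L} uniformly on compact sets of boundary points where $\Theta\le\gamma$. The proof of \eqref{est} at a point $x$ used only the energy estimate and, when $x$ is near $\partial\Omega$, property \eqref{L} at a nearest boundary point.
\end{proof}

\section{Counterexamples}

\begin{lemma}\label{ex3}
Let $d=3$ and $0<\sigma<1$. There are an elliptic tensor $B$ and a number $\lambda$, as close to $\sigma+i$ as we wish, with the following property. The system has a nonzero complex solution in $\{x_2>|x_1|\}$ that is independent of $x_3$, homogeneous of degree $\lambda$, smooth away from the edge, and zero on the boundary.
\end{lemma}

\begin{proof}
Put $\lambda_0=\sigma+i$, and define $t_0$ by $(t_0-1)/(t_0+1)=e^{i\pi/\lambda_0}$. Since $0<\re(1/\lambda_0)<1$, we have $\im t_0>0$. So $\alpha=-it_0$ has positive real part. For real fields $u,v$, write $w=u_1+iu_3$ and $z=v_1+iv_3$, and set
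\begin{align*}
B\nabla u:\nabla v={}&\re\big(\alpha\,\partial_1w\,\partial_1\bar z+\alpha^{-1}\partial_2w\,\partial_2\bar z\big)+\partial_3u\cdot\partial_3v\\
&+s\Big(\partial_1u_2\,\partial_1v_2+\partial_2u_2\,\partial_2v_2-\re\big((\alpha^{-2}-1)\partial_1w\big)\,\partial_2v_2\Big).
\end{align*}
This tensor is elliptic for small $s>0$.

Complexify the system, and put $\alpha_+=\alpha$, $\alpha_-=\bar\alpha$. For nonreal $t$, look for solutions
\[
(u_1+iu_3,\ u_1-iu_3,\ u_2)=(c_+,c_-,c_2)(x_1+tx_2)^\lambda,\qquad p=\varrho\lambda(x_1+tx_2)^{\lambda-1},
\]
with principal powers. Substitution reduces the system to
\[
(\alpha_\pm+t^2/\alpha_\pm)c_\pm=\varrho,\qquad c_2=-\frac{c_++c_-}{2t},\qquad \varrho\,\big(t^2+s\re\alpha^{-1}\big)=0 .
\]
There are three pairs of solutions:
\begin{itemize}
\item $t=\pm t_0$, with $(c_+,c_-,\varrho)=(1,0,0)$;
\item $t=\pm\bar t_0$, with $(c_+,c_-,\varrho)=(0,1,0)$;
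\item $t=\pm i(s\re\alpha^{-1})^{1/2}$, with $c_2=1$ and $c_\pm=O(\sqrt s)$.
\end{itemize}
A combination of them vanishes on the boundary if it vanishes at $(x_1,x_2)=(\pm1,1)$. This is a $6\times6$ linear system, whose determinant is entire in $\lambda$.

As $s\to0$ the matrix becomes block triangular. Up to sign, its determinant converges locally uniformly to
\[
2i\sin(\pi\lambda)\,\mathfrak d(t_0)\,\mathfrak d(-\bar t_0),\qquad \mathfrak d(t)=e^{-i\pi\lambda}\big((t+1)^{2\lambda}-(t-1)^{2\lambda}\big).
\]
This function is not identically zero, and it vanishes at $\lambda_0$ by the choice of $t_0$. By Hurwitz's theorem, the determinant has a zero near $\lambda_0$ for small $s$. The resulting velocity is nonzero, since the six functions $(y+t)^\lambda$ have distinct branch points.
\end{proof}

\begin{lemma}\label{ex4}
Let $d=4$. There are a symmetric elliptic tensor $B$, a convex $C^1$ function $\psi$, and a $B$-solution in some $D_R$, such that $\|\nabla u\|_r\to\infty$ as $r\to0$, while $|\nabla u|+|p|\le C|\log|x||^C$ near $0$.
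\end{lemma}

\begin{proof}
\emph{Step 1: a negative definite $S_\phi$.} On $\R^3$, put
\[
\phi(x')=\int_{S^2}|x'\cdot\xi|\,(3-4\xi_3^2)\,d\xi=2\pi\Big(2|x'|-\frac{x_3^2}{|x'|}\Big).
\]
In a plane through the $x_3$-axis, $\phi=r\,l(\vartheta)$ with $l=\pi(3-\cos2\vartheta)$, and $l+l''=3\pi(1+\cos2\vartheta)\ge0$. So $\phi$ is convex in each such plane, and nondecreasing in the distance to the axis. Hence $\phi\in\mathcal C$.

Put $f_1=u_1+iu_2$, $f_2=u_3+iu_4$, $\partial=\partial_1-i\partial_2$ and $D=\partial_3-i\partial_4$. Define a real $4\times4$ first order operator by
\[
Pu=(\partial f_1+Df_2,\ \bar Df_1+4\bar\partial f_2)\in\mathbb C^2=\R^4 .
\]
Its first real component is $\dv u$. Cramer's rule gives a real first order operator $P'$ with
\begin{equation}\label{ultra}
P'P=\big(4\partial_1^2+4\partial_2^2-\partial_3^2-\partial_4^2\big)I .
\end{equation}
Let $B_s$ be the symmetric tensor with $B_s\nabla u:\nabla u=|Pu|^2+s|\nabla u|^2$. For $|\xi|=1$, the corresponding number $n_a^s(\xi)$ is the minimum of
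\[
\int_0^\infty\big(|P(i\xi,\partial_t)w|^2+s|\nabla_\xi w|^2\big)\,dt
\]
over $w\in H^1(0,\infty)$ with $w(0)=a$ and $\operatorname{tr}\nabla_\xi w=0$. As $s\downarrow0$, it decreases to a nonnegative quadratic form $n^0_a(\xi)$ in $a$.

Let $\xi_3^2<4/5$. By \eqref{ultra}, the coefficient of $\partial_t$ in $P$ is invertible, and the solution of $P(i\xi,\partial_t)w=0$, $w(0)=a$, satisfies $w''+(4-5\xi_3^2)w=0$. So $w$ and $w'$ are bounded. Let $\eta\in C_0^\infty(\R)$ equal $1$ near $0$. The field
\[
\eta(t/\ell)\,w+i\ell^{-1}\eta'(t/\ell)\,w_4\,\xi
\]
is admissible and has energy at most $C(\ell^{-1}+s\ell)$. Hence $n^0_a(\xi)=0$.

Let $\xi_3^2>4/5$. By \eqref{ultra}, $|P(\xi,\tau)z|^2\ge c(\xi)(1+\tau^2)|z|^2$ for real $\tau$. Extend an admissible $w$ to $\R$ by $w(-t)=\overline{w(t)}$, which doubles the energy. Plancherel's theorem and the trace inequality give $n^0_a(\xi)\ge c(\xi)|a|^2$.

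In this second region $3-4\xi_3^2<0$. By \eqref{cos},
\[
S_\phi a\cdot a=\frac2\pi\int_{S^2}n^s_a(\xi)\,(3-4\xi_3^2)\,d\xi .
\]
By dominated convergence this form is negative definite for small $s$. Fix such an $s$, and let $B=B_s$.

\emph{Step 2: growth.} Let $f(t)=t/\log(1/t)$ for small $t$, continued linearly as a convex $C^1$ function. Then $\psi=f(\phi)$ is convex, Lipschitz and $C^1$. Moreover $\psi(r\,\cdot)/f(r)\to\phi$ locally uniformly as $r\to0$. So, for small $R$, the quantities in Lemma \ref{rec} satisfy
\[
\kappa_j\approx|\log r_j|^{-1},\qquad \langle H_ja,a\rangle\le-c\kappa_j|a|_*^2 ,
\]
by \eqref{frul} and Step 1. Hence $|(I-H_j)a|_*\ge(1+c\kappa_j)|a|_*$. Put $Z_j=|m_j|_*-\beta E_j$. By \eqref{recur},
\[
Z_{j+1}\ge\big(1+c\kappa_j-C\kappa_j^2-C\beta\kappa_j\big)|m_j|_*-\big(\tfrac\beta2+C\kappa_j\big)E_j\ge\big(1+\tfrac c2\kappa_j\big)Z_j ,
\]
provided that first $\beta$ and then $R$ are chosen small.

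Take a unit vector $a\in\R^3$, and correct $(x_4-\psi)a$ by (S1). This gives a $B$-solution with $\|\nabla u-a\otimes e_4\|_R\le C\kappa_0$. By \eqref{ma}, $Z_0>0$ when $R$ is small. Since $\sum\kappa_j=\infty$, we get $Z_j\to\infty$, and so $\|\nabla u\|_r\to\infty$.

Finally, \eqref{recur} gives $E_{j+1}+|m_{j+1}|\le(1+C\kappa_j)(E_j+|m_j|)$. Thus $\|\nabla u\|_r+\|p\|_r\le C|\log r|^C$. The rescaled boundaries are uniformly smooth on annuli, so the boundary Schauder estimate \cite{GM} gives the pointwise bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
For (i), use Lemma \ref{ex3} with $1-2/q<\re\lambda<1$, and take a real or imaginary part whose gradient is unbounded. For (ii), use Lemma \ref{ex4}. In higher dimensions, add variables on which the solution does not depend, set the new velocity components to zero, and let the tensor act as the identity on the new matrix entries.

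In each case we have a solution near $0$ in a set $\{\Psi<0\}$ with $\Psi$ convex, namely $\Psi=|x_1|-x_2$ or $\Psi=\psi-x_4$. Both $\nabla u$ and $p$ lie in $L^q$, and $\nabla u$ is unbounded in every neighborhood of $0$.

Let $\Psi_0\ge0$ be smooth, convex, of quadratic growth, and zero near $0$. Then $\Omega=\{\Psi+\Psi_0<0\}$ is a bounded convex domain of the required type. Let $\eta$ be a cut-off with small support that equals $1$ near $0$. The pair $(\eta u,\eta p)$ solves $(\mathrm D_\e)$ with $A=B$, $g=0$,
\[
h=u\cdot\nabla\eta\in W^{1,q}_0(\Omega),\qquad F=-\dv B(u\otimes\nabla\eta)-(B\nabla u-pI)\nabla\eta\in L^q(\Omega),
\]
and its velocity gradient is unbounded.
\end{proof}

\end{document}
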